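\documentclass[12pt]{article}
\title{Completeness of local one-cocycles\\ for knots in the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cor}{\mathit{cor}}
\newcommand{\rot}{\mathit{rot}}
\newcommand{\sign}{\mathit{sign}}
\newcommand{\pr}{\mathit{pr}}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the space of oriented knots in the solid torus which are not contained in a ball. Fiedler proposed to construct homomorphisms from $H_1(M)$ to rings of Laurent polynomials as signed sums over the triple points in a loop of diagrams. Each summand has to be an isotopy invariant relative to its triple point.

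We determine which homomorphisms have this form. With rational coefficients they are exactly those which vanish on the rotation along the core. With integer coefficients the same holds on each component up to a positive multiple, and this multiple cannot be bounded independently of the component.

Consequently, every invariant of non-trivial classical knots with values in a rational vector space is the value of such a one-cocycle on the canonical class. We also show that every rational one dimensional cohomology class of the space of long knots is given by such a sum.
\end{abstract}

\tableofcontents

\section{Introduction}

All knots and isotopies are smooth. We assume familiarity with the JSJ decomposition of 3-manifolds and with the Nielsen--Thurston classification of surface diffeomorphisms.

Let $V$ be the solid torus with its projection onto an annulus, and let $M$ be the space of oriented knots in $V$ which are not contained in a ball. A generic loop $\gamma$ in $M$ is a sequence of Reidemeister moves. In \cite{F1} Fiedler proposed to define homomorphisms on $H_1(M)$ by formulas
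$$
L(\gamma)=\sum_{p\in\gamma}\sign(p)\,L_p ,
$$
where $p$ runs through the diagrams with a triple point. The weight $L_p$ must not change under an isotopy which keeps the triple point and moves no other branch across it. If the sum depends only on the homology class of $\gamma$, we call $L$ a {\em local one-cocycle}. Turning $V$ around its core defines the {\em canonical class} in each component of $M$, and the value of $L$ on this class is a knot invariant. This applies to classical knots too, by placing a knot in the complement of its meridian.

The main theorems of \cite{F1} give five homomorphisms with polynomial values, for knots whose projection is an immersion. They are built from Kauffman's state models, and three of them also use autotangencies. Fiedler later reported that these cohomology classes are all trivial \cite[Subsection 1.2]{F2}. Non-trivial classes have been obtained with the help of Gauss diagram formulas: for closed braids \cite{F4}, for knots in $V$ subject to restrictions on the projection \cite{F3,F5,GZ}, and for long knots \cite{F2,M1,M2,Z}. These papers construct particular cocycles and evaluate them on particular loops. As far as we know, it has remained open which classes the method can reach.

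There is one evident restriction. Turning $V$ {\em along} its core gives a loop without Reidemeister moves, so every local one-cocycle vanishes on it. We prove that rationally there is no other restriction:

\medskip
{\em A homomorphism from $H_1(M)$ to a rational vector space is given by a local one-cocycle if and only if it vanishes on the rotations along the core.}
\medskip

The theorem holds for all knots in $M$, including arbitrary satellites. The projection need not be an immersion, and neither cusps nor autotangencies contribute to the formula. In particular, local one-cocycles are non-trivial on the canonical class of every knot in $M$ other than a torus knot of $V$.

Let us describe the proof. We do not solve the tetrahedron and cube equations of \cite{F1} directly. We construct a function $F$ on the universal cover of a component of $M$ which is a sum over the crossings of the diagram, and which increases by the prescribed constant under each deck transformation. The weight $L_p$ is the jump of $F$ at $p$, so all equations hold automatically.

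Each crossing is labelled by boundary components of the universal cover of the knot exterior. The difficulty is that a deck transformation may fix a label, and then that label cannot record the transformation. We overcome this in two steps. For suitable tori $T$ in the JSJ decomposition we construct an invariant ``volume'' of labels. Its sum over a diagram is a non-zero constant, and it vanishes on labels which do not reach across $T$. Then we show that the labels which do reach across $T$ have small stabilizers. As $T$ varies, these stabilizers have nothing in common in rational homology.

We close the introduction with two remarks.

\begin{remark}
The homotopy types of the spaces involved were determined by Hatcher \cite{H2} and Budney \cite{Bu} for long knots, and by Havens and Koytcheff \cite{HK} for knots in the solid torus. Lemma \ref{homology} is a rational form of this structure for a subgroup of finite index, and we claim no novelty for it. The decomposition into four tetrahedra per crossing is taken from Weeks \cite{W}. Inoue \cite{I} and Inoue and Kabaya \cite{IK} used such tetrahedra to write the hyperbolic volume as a sum over crossings. Lemma \ref{volume} adapts their idea to a torus between pieces which need not be hyperbolic.
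\end{remark}

\begin{remark}
Our result has three limitations. We do not treat knots contained in a ball; their canonical class has order at most two, so they give no invariants in torsion free rings. We do not treat coefficients with torsion. Finally, our weights are defined through the JSJ decomposition. They are not state sums, and we make no claim about the cost of computing them.
\end{remark}

\section{Basic notions of one parameter knot theory and labels of crossings}

\subsection{The space of knots and local one-cocycles}

We write $V=\A\times[0,1]$, where $\A$ is an annulus, and we denote the projection by $\pr:V\to\A$. Knots are oriented, unparametrized, and lie in the interior of $V$. The component of $M$ which contains $K$ is denoted by $M_K$.

A generic path in $M$ contains finitely many diagrams with an ordinary cusp, an ordinary autotangency or an ordinary triple point. These are the Reidemeister moves of types I, II and III. We coorient the strata of triple points according to their local type, as in \cite{F1}. This defines $\sign(p)=\pm1$ for each triple point $p$ in a generic path.

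A {\em relative isotopy} is a path of pairs $(K_s,a_s)$ such that $a_s$ is an ordinary triple point of $\pr(K_s)$ for every $s$. There is no condition on the diagrams away from $a_s$.

\begin{definition}
Let $R$ be an abelian group. A {\em local one-cocycle} with values in $R$ assigns a weight $L_p\in R$ to each diagram $p$ with an ordinary triple point, such that

(i) $L_p$ is invariant under relative isotopies;

(ii) for a generic loop $\gamma$, the sum $L(\gamma)=\sum_{p\in\gamma}\sign(p)L_p$ depends only on $[\gamma]\in H_1(M)$.

We say that $L$ {\em induces} the resulting homomorphism $H_1(M)\to R$.
\end{definition}

Condition (ii) says that $L$ vanishes on the meridians of all strata of codimension two (see \cite{FK}). It includes the tetrahedron and cube equations. Restricting $L$ to knots with immersed projection, we get a homomorphism of the kind considered in \cite{F1}. It is trivial on sliding classes, because a loop which slides a curl along the knot is contracted in $M$ by shrinking the curl.

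\subsection{Marked knots and the two rotations}

Fix $K\in M$. Let $X$ be its exterior in $V$, with boundary tori $T_V=\partial V$ and $T_K$. Let $m$ and $l$ be the meridian and the longitude of $V$, where $l$ is parallel to the core of $\A$. Since $K$ is not contained in a ball, $X$ is irreducible and has incompressible boundary.

Let $\Gamma$ be the group of isotopy classes of diffeomorphisms of $(V,K)$ which are the identity on $\partial V$ and preserve the orientation of $K$. A {\em marked knot} is a knot $K'$ with an isotopy class of such diffeomorphisms $\varphi:(V,K)\to(V,K')$. An element $g\in\Gamma$ acts by $\varphi\mapsto\varphi g^{-1}$.

The group of diffeomorphisms of $V$ which fix the boundary is contractible \cite{H1}. Hence the marked knots form the universal cover of $M_K$, with deck group $\Gamma$. If the lift of a loop runs from $D$ to $gD$, we identify the homology classes of the loop and of $g$. So homomorphisms $H_1(M_K)\to R$ are the same as homomorphisms $\Gamma\to R$.

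The {\em inner side} of a torus $T\subset X$ is the side away from $T_V$. For $v\in H_1(T)$, the {\em twist} $\tau_{T,v}$ is supported in a collar $T\times[0,1]$ and translates $T\times\{s\}$ by $sv$. Here $s$ increases towards the inner side.

The full rotations of $V$ along and around its core give loops $\cor$ and $\rot$ in $M_K$. We call their classes the {\em core class} and the {\em canonical class}. With suitable orientations they correspond to the central elements $\tau_{T_V,l}$ and $\tau_{T_V,m}$ of $\Gamma$, which we denote by $\cor$ and $\rot$ as well.

\subsection{Labels and potentials}

Let $\tilde X$ be the universal cover of $X$, with deck group $\pi$. Let $\B$ be the set of components of $\partial\tilde X$; they are planes. Fix a plane $P_0$ over $T_V$, and a component $S_0\subset P_0$ of the preimage of $\A\times\{0\}$. The stabilizer of $S_0$ in $\pi$ is generated by $l$.

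Each $g\in\Gamma$ has a unique lift which is the identity on $P_0$. In this way $\Gamma$ acts on $\B$. The element $\cor$ acts on $\B$ in the same way as $l^{\pm1}$.

Let $q$ be a crossing of a marked knot, with writhe $w(q)$, and let $\epsilon,\epsilon'\in\{\pm1\}$. Follow the vertical segment over $q$ from the bottom of $V$ to the top. Avoid the lower branch by a small detour on its left if $\epsilon=1$, and on its right if $\epsilon=-1$. Avoid the upper branch in the same way according to $\epsilon'$. The four paths correspond to the four corners at $q$.

Pull such a path back to $X$ by the marking, and lift it to $\tilde X$ with its initial point in $S_0$. At the two detours the lift passes next to planes $x$ and $y$ over $T_K$. It ends on a plane $o$ over $T_V$.

\begin{definition}
The {\em label} of the corner is $\sigma_{\epsilon\epsilon'}(q)=(P_0,x,y,o)$. It is well defined up to the action of $\cor$. More generally, we call any quadruple of this form a label.
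\end{definition}

When $g\in\Gamma$ acts on a marked knot, it acts on all its labels.

\begin{definition}
A {\em weight function} is a function $\eta$ on labels which is invariant under $\cor$ and vanishes when $x=y$. Its {\em potential} is the following function on marked knots $D$ with a generic diagram:
$$
F_\eta(D)=\sum_q w(q)\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\eta(\sigma_{\epsilon\epsilon'}(q)).
$$
\end{definition}

\section{Main results}

\subsection{The homomorphisms induced by local one-cocycles}

\begin{theorem}\label{main}
Let $R$ be a vector space over $\Q$, for example a ring of Laurent polynomials with rational coefficients. A homomorphism $\rho:H_1(M)\to R$ is induced by a local one-cocycle if and only if it vanishes on the core class of every component.
\end{theorem}

\begin{corollary}
Two loops in $M_K$ have the same value under all local one-cocycles with values in $\Q$ if and only if their classes in $H_1(M_K;\Q)$ differ by a multiple of the core class.
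\end{corollary}

The next theorem applies to rings such as $\Z[A^{\pm1},h,t^{\pm1}]$, which are used in \cite{F1}. It also shows that denominators cannot be avoided in Theorem \ref{main}.

\begin{theorem}\label{integer}
(a) For each $K\in M$ there is an integer $d_K\geq1$ with the following property. If $R$ is a torsion free abelian group and $\rho:H_1(M_K)\to R$ vanishes on $\cor$, then $d_K\rho$ is induced by a local one-cocycle with values in $R$.

(b) Let $n\geq1$ be prime to $3$, and let $K_n$ be the closure of the $3$-braid $(\sigma_1\sigma_2^{-1})^n$. There is a homomorphism $\rho:H_1(M_{K_n})\to\Z$ with $\rho(\cor)=0$ and $\rho(\rot)=1$. But $n$ divides $L(\rot)$ for every local one-cocycle $L$ on $M_{K_n}$ with values in $\Z$. In particular, $n$ divides $d_{K_n}$.
\end{theorem}

\subsection{The values on the canonical class}

We call $K\in M$ a {\em torus knot of $V$} if it is isotopic into a torus parallel to $\partial V$. Equivalently, $X$ is Seifert fibered.

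\begin{corollary}\label{canonical}
Let $R$ be a vector space over $\Q$. Every local one-cocycle with values in $R$ vanishes on the canonical classes of the torus knots of $V$. On the set of all other knot types in $M$, every function with values in $R$ has the form $K\mapsto L(\rot(K))$ for a local one-cocycle $L$.
\end{corollary}

A non-trivial classical knot in the complement of its meridian is not a torus knot of $V$. So there is a local one-cocycle whose value on the canonical class is a complete invariant of oriented classical knots. In particular, the relative invariance of the weights is no obstacle to detecting mutation or non-invertibility (compare \cite[Question 1]{F1}). This is an existence statement, and it does not by itself give a new way to compute such an invariant.

\subsection{Long knots}

Local one-cocycles on the space $\mathcal K$ of long knots are defined in the same way, using diagrams in a square. Here there is no restriction at all.

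\begin{theorem}\label{long}
Let $R$ be a vector space over $\Q$. Every homomorphism $H_1(\mathcal K)\to R$ is induced by a local one-cocycle.
\end{theorem}

\subsection{A first example}

For hyperbolic knots the construction has a closed form.

\begin{example}
Suppose that $X$ is hyperbolic. Identify $\B$ with the set of cusp points in $\mathbb C\cup\{\infty\}$, with $P_0=\infty$. By Mostow rigidity each $g\in\Gamma$ acts on $\B$ as an isometry. This isometry commutes with the translations $l$ and $m$, so it is a translation $t(g)\in\mathbb C$. Let $f:\mathbb C\to\R$ be the real linear map with $f(l)=0$ and $f(m)=1$. Put
$$
\eta(\infty,x,y,o)=\mathrm{vol}(\infty,x,y,o)\,f(x),
$$
where $\mathrm{vol}$ is the signed volume of an ideal tetrahedron.

The labels of a diagram come from a decomposition of $X$ into tetrahedra (see the proof of Lemma \ref{volume}). So their signed volumes add up to $\pm\mathrm{Vol}(X)$, compare \cite{I,IK}. Therefore
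$$
F_\eta(gD)-F_\eta(D)=\pm\mathrm{Vol}(X)\,f(t(g)).
$$
By Lemma \ref{potential} below, the jumps of $F_\eta$ form a real valued local one-cocycle. Its value on the canonical class is $\pm\mathrm{Vol}(X)$.
\end{example}

\section{Proofs}

\subsection{From potentials to local one-cocycles}

\begin{lemma}\label{potential}
Let $\rho$ be a homomorphism from $\Gamma$ to a vector space over $\Q$, and let $\Gamma_0\subset\Gamma$ have finite index $n$. Suppose that $\eta$ is a weight function with
$$
F_\eta(gD)=F_\eta(D)+\rho(g)
$$
for all $g\in\Gamma_0$ and all generic $D$. Then $\rho$ is induced by a local one-cocycle $L$, and each $nL_p$ is an integer combination of values of $\eta$.
\end{lemma}

{\em Proof:\/} Let $g_1,\dots,g_n$ represent the cosets $\Gamma_0\backslash\Gamma$. Put $\bar\eta=\frac1n\sum_k\eta\circ g_k$. This is a weight function, since $\cor$ is central. For $g\in\Gamma$ write $g_kg=u_kg_{k'}$ with $u_k\in\Gamma_0$. The map $k\mapsto k'$ is a permutation, so $\sum_k\rho(u_k)=n\rho(g)$. Hence $F=F_{\bar\eta}$ satisfies
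\begin{equation}\label{equiv}
F(gD)=F(D)+\rho(g)\qquad\text{for all } g\in\Gamma .
\end{equation}

The labels of a crossing are constant, up to $\cor$, as long as the crossing persists. At the crossing created by a move of type I, the vertical segment between the two branches is homotopic into the knot. So $x=y$ in all four labels, and $F$ does not change. The two crossings created by a move of type II have opposite writhes. They have the same labels, because the four paths are still defined at the autotangency where the crossings merge. Again $F$ does not change.

For a triple point $p$, choose a marking and let $L_p$ be the jump of $F$ in the direction of the coorientation. By (\ref{equiv}) it does not depend on the marking. The jump involves only the three crossings near the triple point on each side of the move. Their writhes and labels are constant along a relative isotopy, lifted to marked knots. So $L_p$ is a relative invariant.

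Finally, if the lift of $\gamma$ runs from $D$ to $gD$, then $L(\gamma)=F(gD)-F(D)=\rho(g)$. $\Box$

\subsection{The first homology of a subgroup of finite index}

If $K$ is isotopic to the core, then $X=T^2\times[0,1]$ and $\Gamma$ is trivial. We exclude this case from now on.

Embed $V$ in $S^3$ as a tubular neighbourhood of the figure eight knot. The JSJ pieces of $X$ become JSJ pieces of a knot exterior. By \cite[Lemma VI.3.4]{JS} and Thurston's hyperbolization theorem, each piece $N$ is hyperbolic, a torus knot exterior, a cable space, or a {\em composing space}. The last term means $N=B\times S^1$, where $B$ is a planar surface with at least three boundary circles.

Let $h_N$ be the regular fiber if $N$ is Seifert fibered, and put $h_N=0$ if $N$ is hyperbolic. It generates the centre of $\pi_1N$. We use two standard facts. The fibers of two adjacent Seifert pieces are linearly independent in the homology of the torus between them. An element of $\pi_1N$ which preserves two different boundary planes of $\tilde N$ is a multiple of $h_N$.

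From now on, a {\em torus} is a JSJ torus or a boundary torus of $X$. The dual graph of the decomposition is a tree. A torus {\em encloses} itself and everything on its inner side. Each piece $N$ has one {\em outer torus} $T_N$, and its other boundary tori are its {\em inner tori}. A piece without inner tori is a {\em leaf}. We denote by $N_0$ the piece with outer torus $T_V$.

For each piece define a group $P_N\subset\pi_0\mathrm{Diff}(N\ \mathrm{rel}\ \partial N)$ as follows.

\begin{itemize}
\item If $N$ is not a composing space, then $P_N$ is generated by the twists along its boundary tori. It is the quotient of $H_1(\partial N)$ by the single relation
\begin{equation}\label{fiber}
\tau_{T_N,h_N}=\prod_{T\ \mathrm{inner}}\tau_{T,h_N}.
\end{equation}
\item If $N=B\times S^1$ is a composing space, then $P_N$ is the whole group. It is the product of $\pi_0\mathrm{Diff}(B\ \mathrm{rel}\ \partial B)$, which is a framed pure braid group, and the free abelian group on the twists $\tau_{T,h_N}$ along the inner tori. Relation (\ref{fiber}) holds here too.
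\end{itemize}

These descriptions, and the fact that $P_N$ has finite index, follow from \cite[Lemma 2.2 and Proposition 3.2]{HM}.

Every element of $\Gamma$ preserves the meridian of $K$ and acts trivially on $H_1(X)$. Hence it acts trivially on $H_1(T_K)$. So $\Gamma$ is the quotient of $\pi_0\mathrm{Diff}(X\ \mathrm{rel}\ \partial X)$ by the twists along $T_K$. Let $\Gamma_0\subset\Gamma$ be the image of $\prod_NP_N$. It is finitely generated and has finite index (\cite{J}, see also \cite{HM}).

An isotopy between diffeomorphisms which preserve the JSJ tori can be deformed so as to preserve them at all times \cite[Lemma 1.3]{HM}. Moreover $\pi_1\mathrm{Diff}(T)=H_1(T)$. Therefore $\Gamma_0$ is obtained from $\prod_NP_N$ by identifying the twists on the two sides of each JSJ torus and by killing the twists along $T_K$.

We now associate to each piece a rational vector space $C_N$ with a basis. Each basis element is {\em attached} to one or two tori.

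\begin{itemize}
\item If $N$ is not a composing space, then $C_N=H_1(T_N;\Q)/\Q h_N$. We choose a basis of twists along $T_N$ and attach its elements to $T_N$.
\item If $N$ is a composing space, then $C_N$ has one basis element $a_{T,T'}$ for each unordered pair of distinct inner tori. It is the class of the standard pure braid generator for this pair of holes, with zero framings. It is attached to $T$ and $T'$.
\end{itemize}

\begin{lemma}\label{homology}
The space $W=H_1(\Gamma_0;\Q)$ is equal to $\bigoplus_NC_N$. The image of $P_N$ in $W$ lies in the sum of the $C_{N'}$ with $N'$ enclosed by $T_N$. The $C_N$-component of $\tau_{T_N,v}$ is the class of $v$ if $N$ is not a composing space, and it is $\pm(v\cdot h_N)\sum a_{T,T'}$ otherwise.
\end{lemma}

{\em Proof:\/} By the description of $P_N$,
$$
H_1(P_N;\Q)=C_N\oplus\bigoplus_{T\ \mathrm{inner}}H_1(T;\Q).
$$
In the framed pure braid group, the twist along the outer circle is homologous to the sum of all $a_{T,T'}$ and of the twists along the inner circles. Together with (\ref{fiber}) this gives the stated components.

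The relations which define $\Gamma_0$ kill the summand $H_1(T_K;\Q)$. For each JSJ torus $T=T_{N'}$, they express the summand $H_1(T;\Q)$ in terms of $H_1(P_{N'};\Q)$. There are no other relations, so we can eliminate these summands one by one, starting with the innermost tori. $\Box$

Let $W_*\subset W$ be spanned by the basis elements none of whose attached tori encloses $T_K$.

\begin{lemma}\label{core}
The class of $\cor$ does not lie in $W_*$.
\end{lemma}

{\em Proof:\/} We first show that $l\neq\pm h_{N_0}$. This is clear if $N_0$ is hyperbolic. If $N_0$ is a cable space, its fiber is a proper power in $\pi_1N_0$, while $l$ generates $H_1(V)$.

If $N_0$ is a composing space, one of its inner tori does not enclose $T_K$. This torus bounds a submanifold $Y\subset X$. It is compressible in $V$ but not in $Y$, so $Y$ lies in a ball in $V$. The fiber lies on $\partial Y$, and hence it is zero in $H_1(V)$. So again $l\ne\pm h_{N_0}$.

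Now apply Lemma \ref{homology} to $\cor=\tau_{T_V,l}$. Its $C_{N_0}$-component involves a basis element attached to $T_V$, or to the inner torus of $N_0$ which encloses $T_K$. $\Box$

If $X$ is Seifert fibered, it is a cable space. Then $W$ is one dimensional, and Lemma \ref{core} gives $W=\Q\,\cor$. Until the end of Subsection 4.4 we assume that $X$ is not Seifert fibered.

\begin{definition}
If $X$ has leaves, the {\em test tori} are their boundaries. Otherwise we choose a single test torus: any JSJ torus, or $T_K$ if there is none.

For a test torus $T$, let $W_T\subset W_*$ be spanned by the basis elements none of whose attached tori encloses $T_K$ or $T$.
\end{definition}

If there are no leaves, then every torus encloses $T_K$, and there is no composing space. If the test torus is $T_K$, then $X$ is hyperbolic.

\begin{lemma}\label{split}
Every linear form $\omega:W\to\Q$ with $\omega(\cor)=0$ is a sum $\sum_T\omega_T$ over the test tori, where $\omega_T$ vanishes on $W_T$ and on $\cor$.
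\end{lemma}

{\em Proof:\/} A torus which does not enclose $T_K$ encloses a leaf, and hence a test torus. So no basis element belongs to all $W_T$, and $\bigcap_TW_T=0$. By Lemma \ref{core} the sum $W_*+\Q\,\cor$ is direct. It follows that
$$
\bigcap_T\,(W_T+\Q\,\cor)=\Q\,\cor .
$$
The lemma is the dual statement. $\Box$

\subsection{The stabilizers of labels}

Let $G=\pi\rtimes\Gamma_0$ be the group of all lifts of elements of $\Gamma_0$ to $\tilde X$. It acts on the following tree. The vertices are the lifted pieces, the edges are the planes over the JSJ tori, and the planes in $\B$ are terminal edges.

A finite set of at least two planes spans a subtree $\HH$, consisting of these planes and of the vertices and edges between them. We call a torus or a piece {\em visited} if one of its lifts belongs to $\HH$. An element of $G$ which fixes the given planes fixes every vertex and edge of $\HH$.

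\begin{lemma}\label{arcs}
Let $\tilde g\in G$ fix $\HH$, and let $N=B\times S^1$ be a visited composing space. Let $\phi$ be the mapping class of $B$ induced by $\tilde g$; it is defined up to twists along $\partial B$. Then there is a connected subsurface $B_0\subset B$ with the following properties.

(i) It contains all visited boundary circles of $B$. Each component of $B\setminus B_0$ is a disc with holes.

(ii) Up to twists along $\partial B$, a power of $\phi$ is supported in $B\setminus B_0$.

(iii) Any two planes of $\HH$ in the boundary of the same lift of $N$ are joined by a path which lies over $B_0\times S^1$.
\end{lemma}

{\em Proof:\/} Give $B$ a hyperbolic metric with geodesic boundary. Two planes as in (iii) determine two boundary lines of the universal cover of $B$. Their common perpendicular projects to an essential arc in $B$, not necessarily simple. The class of this arc, with its endpoints free to slide, is preserved by $\phi$.

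The union of all these arcs and of the visited circles is connected. Indeed, the dual graph of $X$ is a tree, so a path in $\HH$ which leaves $N$ through some torus can return to $N$ only through the same torus.

Cut $B$ along the geodesics of the canonical reduction system of $\phi$ (see \cite{FM}). An arc whose class is preserved by $\phi$ cannot cross a reduction curve or lie in a pseudo-Anosov component. Otherwise the lengths of its iterates would be unbounded. By connectedness, all the arcs and visited circles lie in one component $B_0$, on which $\phi$ has finite order. Since $B$ is planar, the components of $B\setminus B_0$ are discs with holes. The twists along their outer circles are supported in these discs. $\Box$

\begin{lemma}\label{stabilizer}
Let $T$ be a test torus. Suppose that $g\in\Gamma_0$ fixes a label, and that the tree $\HH$ spanned by the label visits $T$. Then the class of $g$ lies in $W_T$.
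\end{lemma}

{\em Proof:\/} The tree $\HH$ visits $T_V$, $T_K$ and $T$. Its image in the dual graph is connected. So every torus which encloses a visited torus is visited, and so is the outer torus of every visited piece. Let $U\subset W$ be spanned by the basis elements attached to unvisited tori only. Then $U\subset W_T$. By Lemma \ref{homology}, $U$ contains the twists along unvisited tori and the images of $P_N$ for unvisited $N$. We show that $[g]\in U$.

Let $X_0$ be the union of the visited pieces, where each composing space is replaced by $B_0\times S^1$. By Lemma \ref{arcs}, a power of $g$ has the form $g'g''$. Here
$$
g'=\prod_{T'\ \mathrm{visited}}\tau_{T',v_{T'}},
$$
and $g''$ is supported outside $X_0$. More precisely, $g''$ is a product of twists along unvisited tori, of elements of $P_N$ for unvisited $N$, and of framed pure braids supported in discs with unvisited holes. Hence $[g'']\in U$.

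The lift of $g''$ is the identity on the component of the preimage of $X_0$ which contains $P_0$. By Lemma \ref{arcs}(iii) this component meets all planes of $\HH$. So $g''$ fixes $\HH$, and therefore $g'$ fixes $\HH$ too.

On each vertex $\tilde N$ of $\HH$, away from the collars, the lift of $g'$ agrees with a deck transformation. This transformation preserves two boundary planes of $\tilde N$. So it is an element $s(\tilde N)\in\Z h_N$. If an edge of $\HH$ over a JSJ torus $T'$ has the outer endpoint $\tilde N$ and the inner endpoint $\tilde N'$, then
$$
v_{T'}=s(\tilde N')-s(\tilde N).
$$
Since $\Z h_N\cap\Z h_{N'}=0$ in $H_1(T')$, the vector $v_{T'}$ determines both terms. A path in $\HH$ between two consecutive lifts of $N$ leaves and enters $N$ through the same torus. It follows that $s(\tilde N)=s(N)$ depends only on $N$. Moreover $v_{T_V}=s(N_0)$, because the lift is the identity on $P_0$.

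The twists along $T_K$ are trivial. So in $W$ we have
$$
[g']=\sum_{N\ \mathrm{visited}}\Big([\tau_{T_N,s(N)}]-\sum_{T'\ \mathrm{inner,\ visited}}[\tau_{T',s(N)}]\Big).
$$
By (\ref{fiber}), each bracket is a sum of twists along unvisited tori. Hence $[g']\in U$, and $[g]\in U$. $\Box$

\subsection{The volume associated to a test torus}

Let $T$ be a test torus and let $e$ be a plane over $T$. Let $G_e$ be its stabilizer in $G$. It contains $\pi_1T$ and preserves both sides of $e$.

\begin{lemma}\label{coordinate}
Let $\tilde N$ be a lifted piece adjacent to $e$, and let $\xi:\pi_1T\to\Z$ be a homomorphism with $\xi(h_N)=0$. Then $\xi$ extends to a homomorphism $\chi:G_e\to\Z$ with the following property: if $\tilde g\in G_e$ fixes a plane $x\in\B\setminus\{e\}$ on the side of $\tilde N$, then $\chi(\tilde g)=0$.
\end{lemma}

{\em Proof:\/} An element $\tilde g$ as in the statement fixes the segment $\HH$ from $e$ to $x$. In particular it fixes a second boundary plane of $\tilde N$.

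Suppose first that $N$ is not a composing space. Then $P_N$ consists of boundary twists. So each $\tilde g\in G_e$ acts on $\pi_1N$, and on the boundary planes of $\tilde N$, in the same way as some $t\in\pi_1T$. The element $t$ is unique modulo $h_N$. Put $\chi(\tilde g)=\xi(t)$. If $\tilde g$ fixes a second boundary plane, then $t$ is a multiple of $h_N$ and $\chi(\tilde g)=0$.

Now let $N=B\times S^1$ be a composing space. Then $T$ is an inner torus of $N$ and bounds a leaf. Regard $B$ as a disc whose boundary is the circle $c$ corresponding to $T$, with the other circles as punctures. An element $\tilde g\in G_e$ acts on $\pi_1B=\pi_1N/\Z h_N$ as a pure braid $b(\tilde g)$ of this disc. The homomorphism $b$ sends $h_N$ to $1$, and it sends $c$ to the full twist or its inverse.

Choose two of the punctures. The first is $T_N$. The second is the inner torus which encloses $T_K$, if there is one, and otherwise any inner torus different from $T$. Let $\mathrm{lk}$ be the linking number of the two corresponding strands. It is equal to $1$ on the full twist. So for a suitable sign
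$$
\chi(\tilde g)=\pm\,\xi(c)\,\mathrm{lk}(b(\tilde g))
$$
extends $\xi$.

Let $\tilde g$ fix $x$. The segment $\HH$ leads from $T$ to $\partial X$, so it visits at least one of the two chosen punctures. By Lemma \ref{arcs}, a power of $b(\tilde g)$ is the product of the $k$-th power of the full twist and a braid $\psi$ supported in $B\setminus B_0$, for some $k$.

Both $b(\tilde g)$ and $\psi$ fix the boundary line of $\tilde B$ given by the second plane of $\HH$. A non-zero power of the full twist does not fix this line. So $k=0$. No component of $B\setminus B_0$ contains both chosen punctures. Hence $\mathrm{lk}(\psi)=0$, and $\chi(\tilde g)=0$. $\Box$

\begin{lemma}\label{volume}
For each test torus $T$ there is a $\Gamma_0$-invariant weight function $\beta$ with values in $\frac16\Z$ such that

(i) $\beta(\sigma)=0$ unless the tree spanned by $\sigma$ visits $T$;

(ii) $F_\beta$ is a non-zero constant.
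\end{lemma}

{\em Proof:\/} The plane $e$ divides $\B$ into an inner part $\B_+$ and an outer part $\B_-$. If $T=T_K$, we put $\B_+=\{e\}$. We first choose homomorphisms $\chi_\pm:G_e\to\Z^2$ such that $\chi_\pm$ vanishes on the stabilizer of each plane in $\B_\pm$.

Suppose that $T$ is a JSJ torus. There are linearly independent homomorphisms $\xi_+,\xi_-:\pi_1T\to\Z$ such that each vanishes on $h_N$ for the piece $N$ on its side. Extend them by Lemma \ref{coordinate}, keeping their names. Put $\chi_+=(\xi_+,0)$ and $\chi_-=(0,\xi_-)$. If $T=T_K$, then $X$ is hyperbolic. In this case put $\chi_+=0$, and let $\chi_-$ be the extension of an isomorphism $\pi_1T\to\Z^2$ given by Lemma \ref{coordinate}.

Put $\chi_t=t\chi_++(1-t)\chi_-$, and let $\delta(t)$ be the determinant of its restriction to $\pi_1T$. Then $\delta(t)$ is a non-zero multiple of $t(1-t)$ in the first case, and of $(1-t)^2$ in the second. In both cases
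\begin{equation}\label{det}
\int_0^1\delta(t)\,dt\neq0 .
\end{equation}

Since $\chi_\pm$ vanishes on stabilizers, there are maps $u_\pm:\B_\pm\to\Z^2$ with $u_\pm(gx)=u_\pm(x)+\chi_\pm(g)$ for all $g\in G_e$. Define $\theta:\B\to\R^3$ by
$$
\theta(x)=(u_+(x),1)\ \text{ on }\B_+,\qquad \theta(x)=(u_-(x),0)\ \text{ on }\B_- .
$$
This map is equivariant for the action of $G_e$ on $\R^2\times\R$ by the affine maps $(z,t)\mapsto(z+\chi_t(g),t)$. These maps preserve volume and orientation.

For $\sigma\in\B^4$, let $\beta_e(\sigma)$ be the signed volume of the affine tetrahedron with vertices $\theta(\sigma)$. The function $\beta_e$ is $G_e$-invariant. So we can define $\beta_{ge}(g\sigma)=\beta_e(\sigma)$ for $g\in G$, and
$$
\beta=\sum_{e'\ \mathrm{over}\ T}\beta_{e'} .
$$
A term $\beta_{e'}(\sigma)$ vanishes unless $\sigma$ has entries on both sides of $e'$. So the sum is finite on each $\sigma$, and (i) holds. The function $\beta$ is $G$-invariant, and it vanishes when two entries coincide. In particular it is a weight function.

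It remains to prove (ii). Let $D$ be a marked knot with a generic diagram. The diagram has a crossing, since the knot is not isotopic to the core. Regard the interior of $\A$ as a sphere with two points removed.

The construction of Weeks \cite{W} decomposes the complement of the knot in $S^2\times(0,1)$ into ideal tetrahedra, one for each corner of each crossing. Two opposite edges of such a tetrahedron are the vertical line through the region of the corner and the vertical segment between the two branches. After removing the vertical edges over the two removed points, we get the interior of $X$. The ideal vertices of the lifted tetrahedra are the labels of $D$ and their translates under $\pi$. Their orientations are given by $w(q)\epsilon\epsilon'$, up to one universal sign.

The group $\pi$ permutes the planes over $T$ transitively, and the stabilizer of $e$ is $\pi_1T$. Hence $F_\beta(D)$ is, up to this sign, the sum of $\beta_e$ over the lifted tetrahedra modulo $\pi_1T$. Extend $\theta$ affinely over the tetrahedra. Then this sum is the integral over $\tilde X/\pi_1T$ of the pull-back of the volume form of $\R^3$.

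Let $s$ be the third coordinate of $\theta$. Let $s'$ be a $\pi_1T$-invariant function on $\tilde X$ which passes from $0$ to $1$ across a thin collar of $e$ and is locally constant elsewhere. The two functions take the same values, $0$ or $1$, at the ideal vertices and along the removed edges. They coincide outside finitely many tetrahedra modulo $\pi_1T$. Their linear homotopy shows that, for $0<t<1$, the level surface of $s$ at $t$ gives a compact cycle in $\tilde X/\pi_1T$ which is homologous to $T$.

The map $\theta$ sends this level surface to the plane at height $t$, equivariantly with respect to $\chi_t$. So the integral of the area form over the cycle is the cup product of the two components of $\chi_t$, evaluated on $T$. This number is $\delta(t)$. By Fubini's theorem
$$
F_\beta(D)=\pm\int_0^1\delta(t)\,dt ,
$$
with a sign which does not depend on $D$. Now (ii) follows from (\ref{det}). $\Box$

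\subsection{The construction of the one-cocycles}

\begin{proposition}\label{construction}
Let $\omega:\Gamma_0\to\Q$ be a homomorphism with $\omega(\cor)=0$. Then there is a rational weight function $\eta$, with bounded denominators, such that $F_\eta(gD)=F_\eta(D)+\omega(g)$ for all $g\in\Gamma_0$ and all generic $D$.
\end{proposition}

{\em Proof:\/} If $X$ is Seifert fibered, then $\omega=0$ and we take $\eta=0$. Otherwise, by Lemma \ref{split}, we may assume that $\omega$ vanishes on $W_T$ for a test torus $T$. Take $\beta$ from Lemma \ref{volume} and rescale it so that $F_\beta=1$.

Choose a representative $\sigma_0$ in each $\Gamma_0$-orbit of labels, and put
$$
\eta(g\sigma_0)=\omega(g)\,\beta(\sigma_0),\qquad g\in\Gamma_0 .
$$
This is well defined. Indeed, if $\beta(\sigma_0)\neq0$, then the tree spanned by $\sigma_0$ visits $T$, and $\omega$ vanishes on the stabilizer of $\sigma_0$ by Lemma \ref{stabilizer}.

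Since $\beta$ is invariant, we have
$$
\eta(g\sigma)=\eta(\sigma)+\omega(g)\beta(\sigma)
$$
for all labels $\sigma$ and all $g\in\Gamma_0$. In particular $\eta$ is invariant under $\cor$. It vanishes when $x=y$, because $\beta$ does. Summing over the corners of a diagram gives
$$
F_\eta(gD)=F_\eta(D)+\omega(g)F_\beta(D)=F_\eta(D)+\omega(g).
$$
The denominators are bounded because $\Gamma_0$ is finitely generated. $\Box$

\medskip
{\em Proof of Theorem \ref{main} and Theorem \ref{integer}(a):\/} The loop $\cor$ of a generic diagram contains no Reidemeister move. So every local one-cocycle vanishes on it.

For the converse we work on one component $M_K$. The group $H_1(M_K)$ is finitely generated. Let $\rho_1,\dots,\rho_r$ be a basis of the homomorphisms $H_1(M_K)\to\Z$ which vanish on $\cor$. By Proposition \ref{construction} and Lemma \ref{potential}, each $\rho_i$ is induced by a rational local one-cocycle $L^i$ with bounded denominators. Let $d_K$ be a common denominator of all their weights.

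Let $R$ be torsion free, and let $\rho:H_1(M_K)\to R$ vanish on $\cor$. Then $\rho=\sum_i\rho_iz_i$ for some $z_i\in R$. The local one-cocycle $\sum_i(d_KL^i)z_i$ induces $d_K\rho$. If $R$ is a vector space over $\Q$, we divide by $d_K$. $\Box$

\subsection{Denominators, the canonical class and long knots}

{\em Proof of Theorem \ref{integer}(b):\/} Put $b=(\sigma_1\sigma_2^{-1})^n$. The group $\pi$ is the semidirect product of the free group $F_3$ of a punctured meridian disc and of $\langle l\rangle$, where $l$ acts as the braid $b^{\pm1}$.

An element of $\Gamma$ fixes $l$ and the boundary word $m$. It preserves $F_3$, which is the kernel of $\pi\to\pi_1V$. It sends each standard generator of $F_3$ to a conjugate of a standard generator. By Artin's theorem it acts on $F_3$ as a braid, and this braid commutes with $b$. We get a homomorphism from $\Gamma$ to the centralizer of $b$ in $B_3$. It sends $\cor$ to $b^{\pm1}$ and $\rot$ to the full twist $\Delta^{\pm2}$.

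The image of $\sigma_1\sigma_2^{-1}$ in $B_3/\langle\Delta^2\rangle=PSL_2(\Z)$ has trace $\pm3$. So it is a primitive hyperbolic element. Hence the centralizer of $b$ is generated by $\Delta^2$ and $\sigma_1\sigma_2^{-1}$. The exponent sum divided by $\pm6$ is the required homomorphism $\rho$.

The knot $K_n$ is the preimage of $K_1$ under the $n$-fold covering $V\to V$. Lift a generic representative of $\rot(K_1)$. We get a representative of $\rot(K_n)$ in which each move occurs in $n$ simultaneous copies, permuted by rotations along the core. Perturb it so that the copies occur one after the other. The $n$ copies of a triple point have the same sign and are relatively isotopic. So they have the same weight, and $n$ divides $L(\rot)$. $\Box$

\medskip
{\em Proof of Corollary \ref{canonical}:\/} For a torus knot of $V$, the space $H_1(\Gamma;\Q)$ is spanned by $\cor$. This gives the first statement. For the second, by Theorem \ref{main} it suffices to show that $\cor$ and $\rot$ are linearly independent in $H_1(\Gamma;\Q)$ when $X$ is not Seifert fibered (compare \cite{HK}).

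The transfer to $\Gamma_0$ multiplies the class of a central element by the index. So it suffices to show that $[\tau_{T_V,v}]\neq0$ in $W$ for $v\ne0$. By Lemma \ref{homology} the $C_{N_0}$-component is non-zero, unless $N_0$ is Seifert fibered and $v$ is a multiple of its fiber. In that case $N_0$ has an inner JSJ torus $T_{N'}$. By (\ref{fiber}), the $C_{N'}$-component of $\tau_{T_V,v}$ is that of $\tau_{T_{N'},v}$. It is non-zero, because $v$ is not a multiple of $h_{N'}$. $\Box$

\medskip
{\em Proof of Theorem \ref{long}:\/} The component of the long unknot is contractible \cite{H1}. Let $J$ be a non-trivial long knot with exterior $Y$. The fundamental group of its component $\mathcal K_J$ is $\Gamma'=\pi_0\mathrm{Diff}(Y\ \mathrm{rel}\ \partial Y)$, see \cite{H2,Bu}. Since it is finitely generated, it suffices to treat a homomorphism $\rho:\Gamma'\to\Q$.

Place $J$ in a sector of $V$ and close it along the core to a knot $K$. This defines a map $\mathcal K_J\to M_K$, which respects Reidemeister moves and relative isotopies. We have $Y\subset X$, and the induced map $\Gamma'\to\Gamma$ is extension by the identity. The piece $N_0$ of $X$ is a composing space. Its inner tori are $T_K$ and the boundaries of the exteriors of the prime summands of $J$.

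Let $\Gamma'_0\subset\Gamma'$ be the subgroup of finite index generated by the groups $P_N$ for the pieces of $Y$. It maps into $\Gamma_0$. The proof of Lemma \ref{homology} gives a basis of $H_1(\Gamma_0';\Q)$. If the product structures on the composing spaces are chosen compatibly, this basis maps bijectively onto the basis of $W_*$. By Lemma \ref{core} there is therefore a homomorphism $\omega:\Gamma_0\to\Q$ which restricts to $\rho$ on $\Gamma_0'$ and vanishes on $\cor$.

Pull the potential from Proposition \ref{construction} back to the universal cover of $\mathcal K_J$. The proof of Lemma \ref{potential}, with $\Gamma_0'\subset\Gamma'$ in place of $\Gamma_0\subset\Gamma$, gives a local one-cocycle which induces $\rho$. $\Box$

\subsection{Open questions}

\begin{question}
Does Theorem \ref{main} hold for knots contained in a ball? Our proof uses the incompressibility of $\partial V$ in $X$, which provides the fixed plane $P_0$.
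\end{question}

\begin{question}
Is every class in $H^1(\mathcal K;R)$ induced by a local one-cocycle, for an arbitrary abelian group $R$? The obstruction in Theorem \ref{integer}(b) comes from a symmetry of the diagram which has no analogue for long knots.
\end{question}

\begin{question}
Which of the classes in Theorem \ref{main} have weights given by finite state sums, or weights computable in polynomial time?
\end{question}

\end{document}
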